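\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\sm}{\setminus}
\newcommand{\tU}{\widetilde U}

\begin{document}

\title[Twisted Kawamata's semi-positivity]
{A short proof of twisted Kawamata's semi-positivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gongyo and Takayama that the moduli part of a twisted klt-trivial fibration carries a semi-positive metric with vanishing Lelong numbers. The metric is the density of a push-forward measure. Its semi-positivity comes from solving one $\rdb$-equation over a disc, and its Lelong numbers vanish by H\"older's inequality on the total space.
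\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\BC$. Our purpose is to give a short proof of the following theorem of Gongyo and Takayama \cite[Theorem 1.1]{GT}.

\begin{thm}[Twisted Kawamata's semi-positivity theorem]\label{main}
Let $f:X\to Y$ be a surjective morphism with connected fibers from a quasi-smooth projective variety to a smooth projective variety. Let $P=\sum P_j\subset X$ and $Q=\sum Q_l\subset Y$ be reduced divisors such that $f^{-1}(Q)\subset P$ and $f$ is smooth over $Y\sm Q$. Let $M$ be a $\BQ$-line bundle on $X$ with a singular Hermitian metric whose local weights are plurisubharmonic and have vanishing Lelong numbers everywhere (Definition \ref{defLe}). Let $D=\sum d_jP_j$ be a $\BQ$-divisor, not necessarily effective. Assume that
\begin{itemize}
\item[(1)] $f:(X,P)\to(Y,Q)$ is toroidal and equi-dimensional,
\item[(2)] $d_j<1$ for all $j$,
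\item[(3)] $f_*\CO_X(\lceil -D\rceil)$ has generic rank one, and
\item[(4)] $K_X+D+M\sim_\BQ f^*(K_Y+L)$ for a $\BQ$-divisor $L$ on $Y$.
\end{itemize}
Write $f^*Q_l=\sum_j w_{lj}P_j$, and put
$$
\delta_l=\max_{f(P_j)=Q_l}\frac{d_j+w_{lj}-1}{w_{lj}},\qquad
\Delta_Y=\sum\delta_lQ_l,\qquad M_Y=L-\Delta_Y .
$$
Then the $\BQ$-line bundle $M_Y$ has a singular Hermitian metric whose local weights are plurisubharmonic and have vanishing Lelong numbers at all points of $Y$. In particular, $M_Y$ is nef.
\end{thm}

For $M=0$, the nefness goes back to Kawamata \cite{K98}, and the metric statement to Takayama \cite{Ta} and, when the horizontal part of $D$ is effective, to Kim \cite{Ki}. Hacon and P\u{a}un \cite[Theorem 5.2]{HP} treat smooth semi-positive twists in the K\"ahler setting. Fujino and Takayama \cite{FT} prove a higher rank analogue for smooth twists and weakly semi-stable morphisms.

These analytic proofs start from the positivity of relative Bergman kernels or of direct images \cite{BP}, \cite{PT}. They then control the singularities of the metric by estimating fiber integrals or, in \cite{Ki}, by computing all divisorial valuations. The only earlier proof we know in the generality of Theorem \ref{main} is that of \cite{GT}. It also uses a comparison with a log resolution, strong openness, an analytic Bertini theorem, and Favre's theorem on pull-backs of Lelong numbers.

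The proof below uses none of these tools, and no Hodge theory. The metric is obtained from three classical facts: the $L^2$-estimate for $\rdb$, Skoda's integrability lemma, and the removal of singularities of plurisubharmonic (psh) functions. After reducing to $\Delta_Y=0$, we use (4) to define a measure $\mu$ on $X$, locally over $Y$, and write $f_*\mu=F\,d\lambda$. We only ever need $F$ almost everywhere, so bad fibers can be ignored. There are three points.
\begin{itemize}
\item[(a)] Away from $Q$, one $\rdb$-equation gives the mean value inequality
$$\int_{|\tau|<1}(2|\tau|^2-1)\,F(a+\tau\xi)^{-1}\,d\lambda(\tau)\ge0$$
on almost every disc. This leads to the plurisubharmonicity of $-\log F$.
\item[(b)] A single polydisc in $X$ bounds $F$ from below near a general point of $Q$. Hence $-\log F$ extends across $Q$.
\item[(c)] If $Q\subset\{t_1\cdots t_m=0\}$ and $c<1$, then $|t_1\cdots t_m|^{-2c}$ is $\mu$-integrable, as one sees from the exponents in a toric chart. This leaves no room for a positive Lelong number.
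\end{itemize}

Let us say what is borrowed. The metric is the usual $L^2$-metric. Bounds of the shape (b) and (c), the use of H\"older's inequality and Skoda's lemma to remove the twist, and the integrability test for Lelong numbers are those of \cite[Theorem 3.1.2, Lemma 2.2.6]{GT}, which builds on \cite{Ta}. Our simplification is that (c) needs no estimate on the fibers. Reading the singularities of $F$ from integrability on $X$ is also in the spirit of \cite{Ki}.

The conclusion of (a) is a known case of \cite{BP}, and a reader who grants it, as the earlier proofs do, may skip its proof. The idea of obtaining such positivity from a $\rdb$-equation on the total space is taken from Deng, Ning, Wang and Zhou \cite{DNWZ}. For singular weights, Liu \cite{L} restricts to almost every line and smooths the dual metric; see also \cite{LXZ}, and \cite{Z} for a related one-dimensional dual inequality. Here an explicit weight and test function replace these converses of H\"ormander's theorem.

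We do not revisit the application of Theorem \ref{main} to generalized canonical rings in \cite[\S 5]{GT}.

\section{Preliminary}

We put $N=\dim X$ and $m=\dim Y$.

\subsection{Algebraic preliminary}

We follow the terminology of \cite{AK} and \cite[\S 1]{K15}. Thus, near each point, $f:(X,P)\to(Y,Q)$ is analytically isomorphic to a germ of a dominant toric morphism of toric varieties with their boundaries. Quasi-smoothness means that the toric models of $X$ are simplicial. Since $Y$ is smooth, $Q$ has normal crossings. We call coordinates $t=(t_1,\dots,t_m)$ centered at $y\in Y$ \emph{adapted} if $Q=\{t_1\cdots t_k=0\}$ near $y$, where $0\le k\le m$.

\begin{lem}\label{chart}
Let $x\in X$, and let $t$ be adapted coordinates at $f(x)$. Some neighborhood $U$ of $x$ is a quotient $\pi:\tU\to U=\tU/\Gamma$, with $\pi(0)=x$, of a neighborhood of $0\in\BC^N$ by a finite group $\Gamma$ of diagonal matrices, such that
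\begin{itemize}
\item[(1)] $\pi$ is \'etale in codimension one and $\pi^{-1}(P)=\{z_1\cdots z_r=0\}$, and
\item[(2)] $z_1,\dots,z_r$ and the pull-backs of $t_{k+1},\dots,t_m$ form part of a coordinate system at $0$.
\end{itemize}
In particular, $P$ contains no fiber over $Y\sm Q$.
\end{lem}

\begin{proof}
A simplicial toric model at $x$ has the form $(\BC^r/\Gamma)\times(\BC^*)^{N-r}$, with $x$ in the closed orbit. Here the cover $\BC^r$ corresponds to the lattice spanned by the primitive generators of the cone, so it is \'etale in codimension one \cite[\S\S 2.1, 2.2]{Fu}. This gives (1). Moreover, $\pi$ identifies $\{z_1=\dots=z_r=0\}$ with the orbit of $x$, near $x$.

The orbit of $f(x)$ is the intersection of the local branches of $Q$, namely $\{t_1=\dots=t_k=0\}$. A dominant toric morphism is equivariant for a surjective homomorphism of tori, so it maps each orbit submersively onto an orbit. Hence the pull-backs of $t_{k+1},\dots,t_m$ have independent differentials on $\{z_1=\dots=z_r=0\}$, which is (2). The last assertion follows from (2) with $k=0$.
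\end{proof}

\begin{setup}\label{normal}
Write $f^*Q=\sum w_jP_j$ with $w_j\ge0$. If $w_j>0$, then by equi-dimensionality $P_j$ maps onto some $Q_l$, and $w_j=w_{lj}$. From now on we replace $(D,L)$ by $(D-f^*\Delta_Y,\,M_Y)$. This preserves conditions (1), (3) and (4) of Theorem \ref{main}, and does not change $d_j$ when $w_j=0$. By the definition of $\delta_l$, the new coefficients satisfy
\begin{equation}\label{lct}
\max_{f(P_j)=Q_l}(d_j+w_j)=1\quad\text{for every }l .
\end{equation}
Consequently
\begin{equation}\label{klt}
d_j+cw_j<1\quad\text{for every $j$ and every }c\in[0,1).
\end{equation}
In particular, condition (2) still holds. We have to construct the metric on $L=M_Y$.
\end{setup}

\subsection{Analytic preliminary}

We write $d\lambda$ for the Lebesgue measure. Let $E$ be a line bundle with a singular Hermitian metric, and let $e_E$ be a local frame with $|e_E|^2=e^{-\phi}$. For a section $u=g\,dz\otimes e_E$ of $K+E$, the symbol $|u|^2e^{-\phi}$ denotes the measure $|g|^2e^{-\phi}d\lambda(z)$. It does not depend on the coordinates or the frame.

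\begin{dfn}\label{defLe}
The Lelong number of a psh function $\vph$ at $0\in\BC^n$ is
$$\nu(\vph,0)=\liminf_{z\to0}\vph(z)/\log|z| .$$
As in \cite[Definition 2.2.4]{GT}, a psh function $\vph$ on a normal complex space $U$ has \emph{vanishing Lelong number} at $x$ if $\nu(g^*\vph,x')=0$ for some surjective holomorphic map $g$ from a complex manifold to $U$ and some $x'\in g^{-1}(x)$.
\end{dfn}

\begin{lem}\label{lift}
Let $\pi$ be as in Lemma \ref{chart}. If $\vph$ has vanishing Lelong number at $x$, then $\nu(\pi^*\vph,0)=0$.
\end{lem}

\begin{proof}
The functions $z_i^{|\Gamma|}$ descend to holomorphic functions $u_i$ on $U$ vanishing at $x$. If $\nu(\pi^*\vph,0)>0$, then $\vph\le\gamma\log\max_i|u_i|$ near $x$ for some $\gamma>0$. For any $g$ and $x'$ as in Definition \ref{defLe}, the functions $g^*u_i$ vanish at $x'$. Hence $\nu(g^*\vph,x')\ge\gamma$, a contradiction.
\end{proof}

These are the three classical facts that we use.

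\begin{thm}[H\"ormander \cite{Ho}, Demailly {\cite[Th\'eor\`eme 5.1]{D82}}]\label{L2}
Let $Z$ be a K\"ahler manifold of dimension $n$ with a smooth psh exhaustion function. Let $E$ be a line bundle on $Z$ with a singular Hermitian metric $e^{-\phi}$ such that $\ai\partial\rdb\phi\ge\ai\,\theta\wedge\bar\theta$ for a smooth $(1,0)$-form $\theta$. Let $\alpha$ be a measurable $E$-valued $(n,0)$-form with $\int_Z|\alpha|^2e^{-\phi}<\infty$ and $\rdb(\bar\theta\wedge\alpha)=0$. Then $\rdb u=\bar\theta\wedge\alpha$ has a solution with
$$\int_Z|u|^2e^{-\phi}\le\int_Z|\alpha|^2e^{-\phi}.$$
\end{thm}

In \cite{D82} the right-hand side involves the norm of $\bar\theta\wedge\alpha$ with respect to the curvature. Our curvature assumption bounds this norm pointwise by $|\alpha|$.

\begin{lem}[Skoda, see {\cite[5.6]{D12}}]\label{skoda}
If $\vph$ is psh near $0\in\BC^n$ and $\nu(\vph,0)=0$, then for every $q>0$ the function $e^{-q\vph}$ is integrable near $0$.
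\end{lem}

\begin{lem}[Grauert--Remmert \cite{GR}]\label{remove}
Let $A$ be a nowhere dense closed analytic subset of a complex manifold $V$. A psh function on $V\sm A$ extends to a psh function on $V$ if it is bounded above near each point of $A$, or if $A$ has codimension at least two.
\end{lem}

\section{Fiber integral}

\subsection{Positivity: smooth fibrations}

\begin{prop}\label{psh}
Let $f:Z\to W$ be a proper holomorphic submersion with connected fibers from a K\"ahler manifold onto an open set $W\subset\BC^m$. Let $E$ be a line bundle on $Z$ with a metric $e^{-\phi}$ whose weights are psh. For $\sigma\in H^0(Z,K_{Z/W}+E)$, put
$$F(t)=\int_{Z_t}|\sigma|^2e^{-\phi}.$$
Assume that
\begin{itemize}
\item[(i)] $\sigma$ does not vanish identically on any fiber, and
\item[(ii)] $F(t)<\infty$ and $h^0(Z_t,K_{Z_t}+E)=1$ for almost every $t$.
\end{itemize}
Then $-\log F$ agrees almost everywhere with a psh function.
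\end{prop}

\begin{proof}
Put $G=1/F$. It is positive almost everywhere by (ii). It is also locally bounded. Indeed, $\phi$ is locally bounded above, so integrating over a product neighborhood of a point where $\sigma\ne0$ bounds $F$ from below.

\smallskip
{\it Step 1. A mean value inequality.}
Suppose that $m=1$ and that $W$ contains the closure of $\BD=\{|\tau|<1\}$. We show that
\begin{equation}\label{mean}
\int_\BD G\,d\lambda\le2\int_\BD|\tau|^2G\,d\lambda .
\end{equation}
Put $\rho=1-|\tau|^2$ and $s=\sigma\wedge d\tau\in H^0(Z,K_Z+E)$. The function $-2\log\rho$ is a psh exhaustion of $f^{-1}(\BD)$, and
$$\ai\partial\rdb(-2\log\rho)=\ai\,\theta\wedge\bar\theta,\qquad\theta=\sqrt2\,d\tau/\rho .$$
We apply Theorem \ref{L2} on $f^{-1}(\BD)$ to the metric $\rho^2e^{-\phi}$ and the form $\alpha=Gs/(\sqrt2\rho)$. The form $\bar\theta\wedge\alpha=G\rho^{-2}d\bar\tau\wedge s$ is $\rdb$-closed, because $G\rho^{-2}$ depends only on $\tau$. Since $G^2F=G$ almost everywhere, we obtain $u$ with
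$$\rdb u=G\rho^{-2}\,d\bar\tau\wedge s,\qquad
\int_{f^{-1}(\BD)}|u|^2\rho^2e^{-\phi}\le\frac12\int_\BD G\,d\lambda .$$

We claim that $u=v(\tau)s$ for a continuous function $v$ on $\BD$. Over a small disc in $\BD$, the Cauchy transform gives a continuous $v_0$ with $\partial v_0/\partial\bar\tau=G\rho^{-2}$. Then $u'=u-v_0s$ is holomorphic. By (i), after shrinking the disc, $f$ has a holomorphic section along which $s\ne0$. Let $h(\tau)$ be the value of $u'/s$ along this section. By (ii), the holomorphic form $u'-hs$ vanishes on almost every fiber, hence identically. This proves the claim, with $v=v_0+h$. Therefore
$$\frac{\partial v}{\partial\bar\tau}=\frac G{\rho^2},\qquad
\int_\BD|v|^2\rho^2F\,d\lambda\le\frac12\int_\BD G\,d\lambda .$$

For $R<1$ put $\rho_R=\max(R^2-|\tau|^2,0)\le\rho$. We test the equation against the compactly supported $C^1$ function $\rho_R^2$, and apply the Cauchy--Schwarz inequality with $FG=1$:
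$$
\int_\BD G\,\frac{\rho_R^2}{\rho^2}\,d\lambda
=2\int_\BD v\,\tau\rho_R\,d\lambda
\le2\Big(\frac12\int_\BD G\,d\lambda\Big)^{1/2}\Big(\int_\BD|\tau|^2G\,d\lambda\Big)^{1/2}.
$$
Letting $R\to1$ gives \eqref{mean}.

\smallskip
{\it Step 2. Smoothing.}
Let $m$ be arbitrary, and fix $\xi\in\BC^m\sm\{0\}$ and $b\in\BC$. By Fubini's theorem, for almost every $a$ the family restricted to the line $\tau\mapsto a+\tau\xi$ still satisfies (ii). In particular, the restriction of $\phi$ is not identically $-\infty$ on any component. Step 1, applied to this family with the weight $\phi+\operatorname{Re}(b\tau)$, gives
\begin{equation}\label{mean2}
\int_\BD(2|\tau|^2-1)\,G(a+\tau\xi)\,e^{\operatorname{Re}(b\tau)}\,d\lambda(\tau)\ge0
\end{equation}
for almost every $a$ with $a+\overline\BD\xi\subset W$. Let $G_\ep>0$ be the convolution of $G$ with a standard radial mollifier. Averaging in $a$ shows that $G_\ep$ satisfies \eqref{mean2} for all $a,\xi,b$ such that the closed disc lies in its domain.

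We finish with the classical device of Montel and Rad\'o. Given $a$ and $\xi$, choose $b$ so that $H(\tau)=G_\ep(a+\tau\xi)e^{\operatorname{Re}(b\tau)}$ has a critical point at $0$. Inequality \eqref{mean2} for $(\delta\xi,\delta b)$, with $\delta>0$ small, and Taylor's formula give
$$0\le\int_\BD(2|\tau|^2-1)H(\delta\tau)\,d\lambda(\tau)
=\frac\pi6\,\delta^2H_{\tau\bar\tau}(0)+O(\delta^3).$$
Hence $(\log H)_{\tau\bar\tau}(0)=H_{\tau\bar\tau}(0)/H(0)\ge0$, which says that $\log G_\ep$ is psh. Then $G_\ep$ is psh too, so $\ai\partial\rdb G\ge0$. Thus $G$ agrees almost everywhere with a psh function $G^*$, and $G_\ep$ decreases to $G^*$ as $\ep\to0$. The decreasing limit $\log G^*$ of the $\log G_\ep$ is the required psh function.
\end{proof}

\subsection{Basic estimates}

We return to Theorem \ref{main}, normalized as in \ref{normal}.

\begin{setup}\label{measure}
Fix a sufficiently divisible integer $p>0$ and an isomorphism
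$$f^*\CO_Y(pK_Y+pL)\cong\CO_X(pK_X+pD+pM).$$
Let $(V,t)$ be a chart of $Y$ with a frame $e_L$ of $pL$, and put $dt=dt_1\wedge\dots\wedge dt_m$. On the smooth locus of $f^{-1}(V)$, the image of $dt^{\otimes p}\otimes e_L$ is a meromorphic section $\Omega$ of $pK_X+pM$ with divisor $-pD$. Write locally $\Omega=g\,dz^{\otimes p}\otimes e_M$, where $e_M$ is a frame of $pM$ with $|e_M|^2=e^{-p\vph}$. Then
$$\mu=|g|^{2/p}e^{-\vph}\,d\lambda(z)$$
is a well-defined measure on $f^{-1}(V)\sm P$, which we extend by zero. As $f$ is a submersion outside $P$, integration along the fibers gives
$$f_*\mu=F\,d\lambda(t)$$
for a measurable function $F:V\to[0,\infty]$, unique up to a null set.

A change of the coordinates $t$ multiplies $\mu$ and $d\lambda(t)$ by the same factor, so it does not change $F$. Replacing $e_L$ by $he_L$ multiplies $F$ by $|h|^{2/p}$. Thus $F^p$ transforms like the squared norm of $e_L$.
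\end{setup}

\begin{prop}\label{est}
{\rm (1) Upper estimate.} Let $t$ be adapted coordinates at $y\in Y$. For every $c\in[0,1)$, the function $F\,|t_1\cdots t_m|^{-2c}$ is integrable near $y$.

{\rm (2) Lower estimate.} There is a Zariski closed set $A\subset Q$, of codimension at least two in $Y$, such that near each point of $Q\sm A$ the function $F$ is bounded below almost everywhere by a positive constant.
\end{prop}

\begin{proof}
(1) Put $T=f^*(t_1\cdots t_m)$. Since $f_*\mu=F\,d\lambda$ and $f$ is proper, it suffices to show that $|T|^{-2c}\mu$ has finite mass near each $x\in f^{-1}(y)$. Take $\pi$ as in Lemma \ref{chart}. By part (2) of that lemma, we can change coordinates at $0$, keeping $z_1,\dots,z_r$, so that $t_{k+1},\dots,t_m$ pull back to $z_{r+1},\dots,z_{r+m-k}$.

For $i\le r$, let $P_{j(i)}$ be the component of $P$ below $\{z_i=0\}$. Since $\pi$ is \'etale in codimension one, $\pi^*\Omega$ has order $-pd_{j(i)}$ along $\{z_i=0\}$, and the pull-back of $t_1\cdots t_k$ has order $w_{j(i)}$. Neither has any other zero or pole. Hence, near $0$,
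$$\pi^*\big(|T|^{-2c}\mu\big)\le C\,e^{-\pi^*\vph}\prod_{i=1}^N|z_i|^{-2b_i}\,d\lambda(z),$$
where $b_i=d_{j(i)}+cw_{j(i)}$ for $i\le r$, and $b_i\in\{0,c\}$ for $i>r$. By \eqref{klt}, all $b_i<1$. So the product is in $L^q$ near $0$ for some $q>1$. By Lemmas \ref{lift} and \ref{skoda}, $e^{-\pi^*\vph}$ is in $L^{q/(q-1)}$ near $0$. H\"older's inequality gives (1).

(2) For each $l$, use \eqref{lct} to choose $P_j$ over $Q_l$ with $d_j=1-w$, where $w=w_j$. At a general point $x\in P_j$, both $X$ and $P$ are smooth, $Q$ is smooth at $f(x)$, and $P_j\to Q_l$ is a submersion. The images of such points cover $Q_l$ outside a proper Zariski closed subset $A_l$. Put $A=\bigcup A_l$.

Take such a point $x$ and adapted coordinates $t$ at $f(x)$. After extracting a $w$-th root of a unit, we find coordinates at $x$ in which $P=\{z_1=0\}$ and
$$f(z)=(z_1^w,z_2,\dots,z_m).$$
Since $\vph$ is locally bounded above, $\mu\ge C^{-1}|z_1|^{2(w-1)}d\lambda(z)$ on a small polydisc. The map $t_1=z_1^w$ pushes $|z_1|^{2(w-1)}d\lambda(z_1)$ forward to $w^{-1}d\lambda(t_1)$. Hence $f_*\mu$ dominates a positive multiple of $d\lambda(t)$ near $f(x)$.
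\end{proof}

\section{Semi-positivity of the moduli part}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of \ref{normal} and \ref{measure}.

\smallskip
{\it Step 1. Positivity away from $Q$.}
Let $Z=f^{-1}(V\sm Q)$. It is a K\"ahler manifold, and $Z\to V\sm Q$ is a proper submersion. The divisor $\lceil-D\rceil$ is effective by (2). Put $E=\lceil-D\rceil|_Z-K_Z$, and let $s=\sigma\wedge f^*dt$ be the canonical section of $K_Z+E=\CO_Z(\lceil-D\rceil)$. Define a metric $e^{-\phi}$ on $E$ by $|s|^2e^{-\phi}=\mu$. If $g_j$ is a local equation of $P_j$, then
$$\phi=\vph+\sum_j\big(d_j+\lceil-d_j\rceil\big)\log|g_j|^2+(\text{a pluriharmonic function}).$$
This is psh because $d_j+\lceil-d_j\rceil\ge0$. By Fubini's theorem, $F(t)=\int_{Z_t}|\sigma|^2e^{-\phi}$ almost everywhere.

We check the hypotheses of Proposition \ref{psh}. The zeros of $\sigma$ lie in $P$, which contains no fiber of $Z$ by Lemma \ref{chart}. The function $F$ is finite almost everywhere by Proposition \ref{est}\,(1) with $c=0$. Finally, $h^0(Z_t,K_{Z_t}+E)=1$ for general $t$, by (3) and generic base change. Hence $F=e^{-\psi}$ almost everywhere, for a psh function $\psi$ on $V\sm Q$.

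\smallskip
{\it Step 2. The metric on $M_Y$.}
By Proposition \ref{est}\,(2), near each point of $V\cap(Q\sm A)$ the function $\psi$ is bounded above almost everywhere, and hence everywhere by the sub-mean value inequality. By Lemma \ref{remove}, $\psi$ extends to a psh function on $V\sm A$, and then on $V$.

Two psh functions which agree almost everywhere are equal. So the transformation rule in \ref{measure} holds everywhere for the functions $e^{-\psi}$. They define a singular Hermitian metric on $L=M_Y$ with psh weights.

\smallskip
{\it Step 3. Vanishing of the Lelong numbers.}
Let $t$ be adapted coordinates at $y\in Y$, and suppose that $\nu(\psi,y)>\gamma>0$. Then $\psi\le\gamma\log|t|$ near $y$, so
$$F\,|t_1\cdots t_m|^{-2c}\ge|t|^{-\gamma-2cm}$$
almost everywhere near $y$. For $c<1$ close to $1$ we have $\gamma+2cm\ge2m$, and the right-hand side is not integrable at $0\in\BC^m$. This contradicts Proposition \ref{est}\,(1). Hence $\nu(\psi,y)=0$.

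Finally, on a projective manifold, a line bundle having a metric with psh weights and vanishing Lelong numbers is nef \cite[Corollary 6.4]{D92}. Applying this to $pM_Y$ shows that $M_Y$ is nef.
\end{proof}

\begin{rem}
The two halves of \eqref{lct} have separate roles. The inequality $d_j+w_j\le1$ and the vanishing of the Lelong numbers of $\vph$ give the upper estimate. The existence of a component with equality gives the lower estimate. The rank condition (3) is used only to write the solution of the $\rdb$-equation as $v(\tau)s$.
\end{rem}

\end{document}
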